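\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The exterior Monge-Amp\`ere problem]{The exterior Monge-Amp\`ere problem without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the exterior Dirichlet problem for $\det(D^2u)=f$ in all dimensions $n\ge2$, assuming only that $f$ is measurable and lies between two positive constants. Every solution is asymptotic to an entire solution, up to a term of logarithmic size if $n=2$. Conversely, the solutions attached to a given entire solution are parametrized by a closed half-line. For $n\ge3$ the first statement needs only the lower bound on $f$, while the second fails without the upper bound. Quadratic asymptotics follow under a sharp integral condition on $f-1$. The main tool is a potential estimate for the difference of two arbitrary convex functions.
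\end{abstract}

\maketitle

\section{Introduction}

On a bounded convex domain, the Dirichlet problem for the Monge-Amp\`ere equation can be solved for very rough right hand sides \cite{Fig,Gut}. Much more has been asked of $f$ in the exterior problem
\begin{equation}\label{ext}
\left\{\begin{array}{ll}
\det(D^2u)=f &\mbox{in }\R^n\setminus\overline D,\\
u\in C^0(\R^n\setminus D)&\mbox{is locally convex},\\
u=\phi &\mbox{on }\partial D,
\end{array}\right.
\end{equation}
where $D$ is a bounded convex domain. We write $Mu$ for the Monge-Amp\`ere measure and read the equation as $Mu=f\,dx$. For continuous positive $f$ this agrees with the viscosity formulation. An \emph{entire solution} is a convex solution on all of $\R^n$.

If $f\equiv1$, entire solutions are quadratic polynomials by the theorem of J\"orgens, Calabi and Pogorelov. Caffarelli-Li \cite{CL} showed for $n\ge3$ that exterior solutions have the form $\frac12x'Ax+b\cdot x+c+o(1)$, and solved \eqref{ext} for large $c$. Here $A$ belongs to the set $\mathcal A$ of positive definite symmetric matrices of determinant one. In the plane a term $d\log\sqrt{x'Ax}$ has to be added \cite{FMM,CL}. Bao-Li-Zhang \cite{BLZ} extended this theory to continuous $f$, bounded between positive constants, such that
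\begin{equation}\label{FA}
D^k(f-1)=O(|x|^{-\beta-k}),\qquad k=0,1,2,3,\quad\mbox{for some }\beta>2 .
\end{equation}

There has been much work since. Li-Lu \cite{LL} proved that the admissible constants $c$ form a closed half-line, and Wang-Bao \cite{WB} weakened the assumptions on $D$ and $\phi$. For the plane see \cite{BLZ2,BXZ,BW}. On the side of asymptotics, Liu-Bao \cite{LB} treated $\beta\le2$ for smooth $f$, Qi-Bao \cite{QB} treated H\"older continuous $f$, and \cite{TZ,QB2} deal with asymptotically periodic $f$. Jin-Tu-Xiong \cite{JTX2} classified the convex functions on $\R^n$, $n\ge3$, for which $Mu-dx$ is a finite measure. In all these works $f$ approaches a specified model at infinity.

We show that no such model is needed if the quadratic polynomial is replaced by an entire solution. Our assumptions are
\begin{itemize}
\item[(H)] $f$ is measurable on $\R^n$ and $0<\lambda\le f\le\Lambda<\infty$.
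\item[(B)] There is $r>0$ such that each point of $\partial D$ lies on the boundary of a ball of radius $r$ containing $D$. Also $\phi=\Phi|_{\partial D}$, where $\Phi+C|x|^2$ is convex on $\R^n$ for some $C$.
\end{itemize}
Under (H) there are infinitely many entire solutions \cite{CW}. Condition (B) is modelled on \cite{WB}. It holds if $\partial D$ is $C^2$ with positive curvatures and $\phi\in C^2(\partial D)$.

By Lemma \ref{extension} below, an exterior solution $u$ coincides near infinity with a convex function $V$ on $\R^n$. For $n=2$ we define the \emph{flux}
\[
d(u)=\frac1{2\pi}(MV-f\,dx)(\R^2),
\]
which does not depend on the choice of $V$. Our main theorem is

\begin{thm}\label{main}
Assume {\rm(H)} and {\rm(B)}, and let $U$ be any entire solution.

{\rm(i)} If $n\ge3$, there is $c_*\in\R$ such that \eqref{ext} has a solution with $u-U\to c$ at infinity if and only if $c\ge c_*$. This solution is unique, and
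\begin{equation}\label{rate}
u-U-c=O(U^{1-n/2})\quad\mbox{as }|x|\to\infty .
\end{equation}

{\rm(ii)} If $n=2$, there is $d_*\in\R$ such that \eqref{ext} has a solution with $u-U=O(\log|x|)$ and $d(u)=d$ if and only if $d\ge d_*$. This solution is unique. If $d=0$, then $u-U$ has a finite limit. Otherwise $(u-U)/(d\log|x|)$ lies between two positive constants near infinity.

{\rm(iii)} Every solution of \eqref{ext} arises in this way from an entire solution $U$, which is unique up to an additive constant.
\end{thm}

Part (iii) is a special case of our second result. Let $L^{n/2,1}$ be the Lorentz space of functions with $\|g\|_{n/2,1}:=\int_0^\infty|\{|g|>t\}|^{2/n}dt<\infty$.

\begin{thm}\label{corr}
Let $f$ be locally integrable with $\inf f>0$, and let $\mu\ge0$ be a Radon measure on $\R^n$. Consider convex solutions on $\R^n$ of
\[
MU=f\,dx\qquad\mbox{and}\qquad MV=\mu .
\]

{\rm(i)} Let $n\ge3$ and $\mu-f\,dx=g\,dx+\nu$, with $g\in L^{n/2,1}$ and $\nu$ a finite signed measure. For each solution of one equation there is exactly one solution of the other with $V-U\to0$ at infinity. In particular, every locally convex solution of $\det(D^2u)=f$ outside a compact set is asymptotic to exactly one entire solution.

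{\rm(ii)} Let $n=2$, let {\rm(H)} hold and let $\mu-f\,dx$ be finite. Suppose that outside a compact set $\mu$ has a density between two positive constants. For each solution of one equation there is a solution of the other with $V-U=O(\log|x|)$, unique up to an additive constant.
\end{thm}

When $f$ is close to $1$ in an integral sense, the asymptotes become explicit.

\begin{cor}\label{explicit}
{\rm(i)} If $n\ge3$, $\inf f>0$ and $f-1\in L^1+L^{n/2,1}$, the entire solutions correspond bijectively to $(A,b,c)\in\mathcal A\times\R^n\times\R$ through
\[
U=\tfrac12x'Ax+b\cdot x+c+o(1).
\]

{\rm(ii)} If $n=2$, {\rm(H)} holds and $\int|f-1|\log(2+|x|)\,dx<\infty$, the same is true with
\[
U=\tfrac12x'Ax+b\cdot x+d_0\log\sqrt{x'Ax}+c+o(1),\qquad d_0=\frac1{2\pi}\int_{\R^2}(f-1).
\]
Every exterior solution $u$ has such an expansion, with $d_0+d(u)$ in place of $d_0$.
\end{cor}

Corollary \ref{explicit} applies whenever (H) holds and $f-1=O(|x|^{-\beta})$ with $\beta>2$. So the existence, uniqueness and classification statements of \cite{BLZ} hold with no regularity of $f$, and with sharp thresholds. Derivative estimates do require smoothness of $f$; for these see \cite[Proposition 2.1]{BLZ}. Theorem \ref{corr}(i) also contains the qualitative part of \cite{JTX2}, but not the sharp constants found there. For general $f$ we do not classify the entire solutions themselves.

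For $n\ge3$, the examples in section six show that neither bound in (H) can be dropped from Theorem \ref{main}, and that the Lorentz condition is sharp. Conjecture 2 of \cite{BLZ} proposes a formula for the planar threshold, which for $f\equiv1$ reads $d_*=-|D|/2\pi$. This formula fails in general:

\begin{thm}\label{conj}
Let $n=2$, $f\equiv1$, $\phi\equiv0$ and $U=\frac12x'Ax+b\cdot x$. Let $\partial D$ be smooth with positive curvature. Then $d_*\ge-|D|/2\pi$, with equality if and only if $D$ is a sublevel set of $U$.
\end{thm}

Section two contains the estimate on which everything rests. Theorem \ref{corr} is proved in section three, Theorem \ref{main} in section four and Corollary \ref{explicit} in section five. Section six contains the proof of Theorem \ref{conj} and the examples. The standard facts (A1)--(A6) that we use are collected in the appendix.

\section{A potential estimate}

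In this section $\Omega$ is a bounded convex domain, $u,v\in C(\overline\Omega)$ are convex, $u\ge v$ on $\partial\Omega$, and
\[
a=(Mu-Mv)^+(\Omega)<\infty.
\]
We write $v^*(y)=\max_{x\in\overline\Omega}(x\cdot y-v(x))$.

\begin{prop}\label{key}
Suppose that $v-u$ attains a positive maximum at $x_0$, and let
$K_h=\{y:\ v^*(y)+v(x_0)-x_0\cdot y\le h\}$. Then
\[
(v-u)(x_0)\le C(n)\int_0^\infty\min\Big\{1,\frac a{|K_h|}\Big\}\,dh .
\]
\end{prop}

The closest earlier result is due to Jin-Tu-Xiong \cite{JTX1}; we compare the two after Corollary \ref{abp}. Summing truncations over dyadic scales is an idea from the Wolff potential estimates of Kilpel\"ainen-Mal\'y \cite{KM}.

\begin{proof}
Put $w=v-u$, $m=w(x_0)$ and
\[
\psi(y)=v^*(y)+v(x_0)-x_0\cdot y,\qquad g=u^*-v^*,\qquad G=w\circ\nabla u^* .
\]
Since $x_0\in\Omega$, the convex function $\psi$ is coercive and has minimum $0$. So $K_h$ is a convex body and $|K_{2h}|\le2^n|K_h|$. It contains a ball of radius $h/\diam\Omega$. From $u\ge v-m$ and $u^*(y)\ge x_0\cdot y-u(x_0)$ we get
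\begin{equation}\label{gosc}
m-h\le g\le m\quad\mbox{on }K_h .
\end{equation}

Let $u^*$ and $v^*$ be differentiable at $y$, and let $x=\nabla u^*(y)$. Then $u(x)=x\cdot y-u^*(y)$ and $v(x)\ge x\cdot(y+z)-v^*(y+z)$ for all $z$. Hence
\[
G(y)-g(y)\ge z\cdot\nabla g(y)-\big[v^*(y+z)-v^*(y)-z\cdot\nabla v^*(y)\big].
\]
By convexity the bracket is at most $\Delta_z\psi(y):=\psi(y+z)+\psi(y-z)-2\psi(y)$. Using both $z$ and $-z$,
\begin{equation}\label{point}
|z\cdot\nabla g|\le G-g+\Delta_z\psi\quad\mbox{a.e.}
\end{equation}
In particular $G\ge g$, and in the same way $w\circ\nabla v^*\le g$. For $t>0$ the set $\{w>t\}$ is relatively compact in $\Omega$. Thus $|\{G>t\}|=Mu(\{w>t\})<\infty$ and $|\{g>t\}|\ge Mv(\{w>t\})$. Therefore
\begin{equation}\label{level}
|\{g\le t<G\}|\le a\qquad\mbox{for all }t>0 .
\end{equation}

Define the medians
\[
t(h)=\inf\{t>0:\ |K_h\cap\{g>t\}|\le\tfrac12|K_h|\}.
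\]
By \eqref{gosc}, $t(h)\to m$ as $h\to0$. Since $|\{g>t\}|<\infty$ for $t>0$, we have $t(h)\to0$ as $h\to\infty$. Summing over dyadic $h$, it suffices to prove
\begin{equation}\label{step}
\delta:=t(h)-t(2h)\le Ch\min\{1,a/|K_{2h}|\}.
\end{equation}
By \eqref{gosc}, $\delta\le2h$. Assume $\delta>0$ and write $s=t(2h)$, $K=K_{2h}$. Each of the sets $\{g\le s\}$ and $\{g\ge s+\delta\}$ occupies at least the fraction $2^{-n-1}$ of $K$.

Make an affine change of $y$ so that $B_1\subset K\subset B_n$. Then \eqref{point} is unchanged, and $a$ in \eqref{level} becomes $a'\le Ca/|K_{2h}|$. Let $K'=(1-\eta)K$, where $(1-\eta)^n=1-2^{-n-2}$, and let $Y=K'\cap\{s<g<s+\delta\}$. The $L^1$ Poincar\'e inequality on $K'$, applied to $g$ truncated at $s$ and $s+\delta$, gives
\begin{equation}\label{poinc}
\int_Y|\nabla g|\ge c\delta .
\end{equation}

The convex functions $\psi$ and $\psi+g$ have oscillation at most $4h$ on $K$. So they are Lipschitz with constant $Ch$ on $(1-\eta/2)K$. Take $\epsilon=\gamma\delta/h$, with $\gamma=\gamma(n)$ so small that $\epsilon\le\eta/2$ and $\epsilon|\nabla g|\le\delta$ on $K'$. Then \eqref{point} yields
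\[
\epsilon|\partial_ig|\le\min\{G-g,\delta\}+\Delta_{\epsilon e_i}\psi\quad\mbox{a.e. in }K'.
\]
By \eqref{level},
\[
\int_Y\min\{G-g,\delta\}\le\int_s^{s+2\delta}|\{g\le t<G\}|\,dt\le2a'\delta .
\]
On a segment of $K'$ parallel to $e_i$, the integral of $\Delta_{\epsilon e_i}\psi\ge0$ telescopes to two end terms, each at most $C\epsilon^2h$ in size. Together with \eqref{poinc} this gives
\[
c\gamma\delta^2/h\le Ca'\delta+C\gamma^2\delta^2/h .
\]
For $\gamma$ small we obtain $\delta\le Ca'h$, which is \eqref{step}.
\end{proof}

\begin{cor}\label{abp}
Let $\lambda>0$ and $\kappa=(\lambda\,dx-Mv)^+(\Omega)$. With $C=C(n,\lambda)$,
\[
v-u\le\begin{cases}Ca^{1/n}(a+\kappa)^{1/n},&n\ge3,\\ Ca\log(2+|\Omega|/a)+C\sqrt{a\kappa},&n=2.\end{cases}
\]
\end{cor}

\begin{proof}
Let $S\subset\overline\Omega$ be convex and $\ell$ affine, with $0\le v-\ell\le h$ on $S$. Let $z+E\subset S\subset z+nE$ be the John ellipsoid, and let $E^\circ$ be the polar of $E$. Then $\partial v(z+\frac12E)\subset\nabla\ell+2hE^\circ$. So $c\lambda|S|-\kappa\le Ch^n/|S|$, and hence
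\begin{equation}\label{vol}
|S|\le C(h^{n/2}+\kappa).
\end{equation}
Now let $\ell$ support $v$ at $x_0$ and take $S=\{v\le\ell+h\}$. By convexity,
\[
K_h\supset\nabla\ell+h(S-x_0)^\circ\supset\nabla\ell+h(2nE)^\circ .
\]
Thus $|K_h|\ge ch^n/\min\{h^{n/2}+\kappa,|\Omega|\}$. Insert this in Proposition \ref{key}.
\end{proof}

Suppose $Mv\ge\lambda\,dx$ and $u=v$ on $\partial\Omega$. Applying Corollary \ref{abp} in both directions gives $\|u-v\|_\infty\le C|Mu-Mv|(\Omega)^{2/n}$ for $n\ge3$. In \cite[Theorem 1.1]{JTX1} this is proved under an additional upper bound on $Mv$, and either with a logarithmic loss or for $v$ strictly convex on a larger domain.

\section{Proof of Theorem \ref{corr}}

We begin with a lemma for all $n\ge2$. Related extension results are in \cite{CL,Yan}.

\begin{lem}\label{extension}
If $u$ is locally convex with $Mu\ge\lambda\,dx$ outside a compact set, then $u$ agrees near infinity with a convex function on $\R^n$.
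\end{lem}

\begin{proof}
Let the compact set lie in $B_\rho$. For $q\in\R^n$ choose an affine $\ell_q$ with gradient $q$ and $\ell_q>u$ on $\partial B_\rho$. Let $u_q=\ell_q$ in $B_\rho$ and $u_q=\max\{u,\ell_q\}$ outside. This function is convex. It suffices to find $q$ such that the convex set $\{u_q=\ell_q\}$ contains no ray.

For $e\ne0$ put $\sigma(e)=\lim_{s\to\infty}u(se)/s\in(-\infty,\infty]$, and put $\sigma(0)=0$. The recession function of $u_q$ is $\max\{\sigma(e),q\cdot e\}$. Since $q$ is arbitrary, $\sigma$ is lower semicontinuous and is sublinear on every open half-space bounded by a hyperplane through $0$. For the same reason $u(x+se)/s\to\sigma(e)$ for all $x$.

Moreover $\sigma(e)+\sigma(-e)>0$ for $e\ne0$. Otherwise $u$ would be affine, with one slope, on all lines parallel to $e$ that miss $\overline B_\rho$, contradicting $Mu\ge\lambda\,dx$. Hence $\sigma$ is the support function of a closed convex set with nonempty interior. Any interior point $q$ satisfies $\sigma(e)>q\cdot e$ for all $e\neq0$, as required.
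\end{proof}

Thus the last sentence of Theorem \ref{corr}(i) follows from the first.

\medskip\noindent{\bf Case one: $n\ge3$.}
Suppose $Mv\ge f\,dx$ and $Mz_j\ge(f+\rho_j)dx$, where $0\le\rho_j\le f$. Let $\theta_j\ge0$ and $\sum\theta_j\le1$. By (A1) and the inequality $(1+t)^{1/n}\ge1+t/2n$ on $[0,1]$,
\begin{equation}\label{comb}
M\Big(v+\sum\theta_j(z_j-v)\Big)\ge\Big(f+\frac12\sum\theta_j\rho_j\Big)dx .
\end{equation}
By weak continuity this extends to uniformly convergent series. We use it to localize Corollary \ref{abp}. The level set bound in the next proof is in the spirit of Ko{\l}odziej \cite{Kol}.

\begin{lem}\label{decay}
Let $\Omega$ be a ball and $Z\subset\Omega$ compact. Let $u,v\in C(\overline\Omega)$ be convex with finite Monge-Amp\`ere mass and $u\ge v$ on $\partial\Omega$. Suppose $Mu=Mv=f\,dx$ with $f\ge\lambda$ in $\Omega\setminus Z$, and put $a=Mu(Z)+|Z|>0$. Then $v-u\le Ca^{2/n}$.

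Suppose further that $\ell$ supports $v$ at $x_1$, that $S=\{v<\ell+H\}$ misses $Z$, and that $v-u\le m$ in $S$, where $m,H>0$. Then
\begin{equation}\label{local}
(v-u)(x_1)\le Ca^{2/n}(m/H)^{1-2/n}.
\end{equation}
Here $C=C(n,\lambda)$.
\end{lem}

\begin{proof}
The first bound is Corollary \ref{abp}, since $\kappa\le\lambda a$. So we may assume $\epsilon:=m/H\le1/4n$. Set $f=0$ on $Z$ and
\[
t=\epsilon^{1-2/n}a^{2/n},\qquad E=\{v-u>t\},\qquad b=\int_Ef .
\]
Solve $Mz_1=Mv+f\chi_E\,dx$ with $z_1=v$ on $\partial\Omega$, and put $z_\theta=v+\theta(z_1-v)$ for $0\le\theta\le1$. By Corollary \ref{abp} and \eqref{comb},
\[
0\le v-z_\theta\le C\theta(a+b)^{2/n},\qquad Mz_\theta\ge(1+\tfrac\theta2\chi_E)f\,dx .
\]

We claim that $b\le Ca/\epsilon$. Assume $b>2a$, and take $\theta=\min\{1,ctb^{-2/n}\}$ with $c$ so small that $v-z_\theta\le t/2$. The set $F=\{u<z_\theta-t/4\}$ contains $E$ and is relatively compact in $\Omega$. By (A2),
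\[
\int_Ff+\tfrac12\theta b\le Mz_\theta(F)\le Mu(F)\le\int_Ff+a .
\]
Hence $\theta<1$ and $tb^{1-2/n}\le Ca$, which is the claim.

Now take $\theta=4n\epsilon$ and $z=(1-\epsilon)z_\theta+\epsilon\ell$. Consider
\[
E'=\{x\in S:\ u<v-\epsilon(v-\ell)-t\}\subset E .
\]
Since $\epsilon H=m$, this set stays away from $\partial S$. Hence $u\ge z-t$ on $\partial E'$. In $E'$ we have $Mz\ge(1-\epsilon)^n(1+2n\epsilon)f\,dx\ge Mu$, so $u\ge z-t$ there. Whether or not $x_1\in E'$, we conclude that
\[
(v-u)(x_1)\le t+C\epsilon(a+b)^{2/n}\le Ct. \qedhere
\]
\end{proof}

The lemma also holds for convex functions on $\R^n$ with $u-v\to0$. To see this, apply it to $u+\delta$ on large balls and let $\delta\to0$.

We now prove Theorem \ref{corr}(i). Uniqueness follows from the comparison principle. Let $\lambda=\frac12\inf f$. Moving the integrable function $g\chi_{\{|g|>\lambda/4\}}$ into $\nu$, we may assume $|g|\le\lambda/4$. It suffices to establish the correspondence for each of the pairs
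\[
(\mu_1,\mu_2)=(\mu,\,(f+g)dx)\qquad\mbox{and}\qquad(\mu_1,\mu_2)=((f+g)dx,\,f\,dx).
\]
Let $\mu_\rho$ equal $\mu_1$ on $\overline B_\rho$ and $\mu_2$ outside. Let $W$ be a given convex solution on $\R^n$ for $\mu_1$ or for $\mu_2$. For $R>2\rho$, let $u_1,u_\rho,u_2$ be the solutions in $B_R$ for $\mu_1,\mu_\rho,\mu_2$ with boundary values $W$. One of $u_1,u_2$ is $W$ itself.

First we claim that
\begin{equation}\label{tail}
|u_1-u_\rho|\le\epsilon(\rho),\quad\mbox{where }\epsilon(\rho)\to0\mbox{ as }\rho\to\infty,\mbox{ uniformly in }R .
\end{equation}
For the first pair this is Corollary \ref{abp}, with $a\le|\nu|(\R^n\setminus B_\rho)$ and $\kappa\le|\nu|(\R^n)$. For the second pair let $v$ be either of the two functions and $u$ the other. Put $g_\rho=|g|\chi_{\{|x|>\rho\}}$ and $E_j=\{g_\rho>2^{-j-2}\lambda\}$ for $j\ge1$. Solve $Mz_j=Mv+\lambda\chi_{E_j}dx$ with $z_j=v$ on $\partial B_R$. By \eqref{comb}, $z=v+\sum2^{-j}(z_j-v)$ satisfies $Mz\ge Mv+g_\rho\,dx\ge Mu$. So $z\le u$, and by Corollary \ref{abp}
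\[
v-u\le C\sum2^{-j}|E_j|^{2/n}\le C\|g_\rho\|_{n/2,1}.
\]
The right side tends to $0$ by dominated convergence. This proves \eqref{tail}.

Next fix $\rho$; constants may now depend on $\rho$ and $W$ but not on $R$. Lemma \ref{decay} with $Z=\overline B_\rho$ gives $|u_\rho-u_2|\le C$. So all three functions are within a constant of $W$. Let $v$ be $u_\rho$ or $u_2$, let $\ell$ support $v$ at $x_1$, and let $H=\min_Z(v-\ell)$. The affine function $\ell$ is at most $C$ on $B_{2\rho}$ and at least $-C-H$ at a point of $Z$. Hence $v-\ell\le C(1+H)$ on $B_{2\rho}$, and so on the convex hull of $B_{2\rho}$ and $x_1$. By \eqref{vol}, $|x_1|\le C(1+H)^{n/2}$. Now \eqref{local} gives
\[
|u_\rho-u_2|(x)\le C|x|^{-2(n-2)/n^2}.
\]
Together with \eqref{tail}, this shows that $u_1-u_2$ is bounded and tends to zero at infinity, uniformly in $R$. Letting $R\to\infty$ along a subsequence gives the required solution. \qed

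\medskip\noindent{\bf Case two: $n=2$.}
Call a convex function on $\R^2$ \emph{admissible} if, outside a compact set, its Monge-Amp\`ere measure has a density between two positive constants. All ellipses below are open and centered at $0$.

\begin{lem}\label{ell}
Let $V\ge V(0)=0$ be convex on $\R^2$, and let $\Sigma_t=\{V<t\}$. Suppose $|\Sigma_t|+MV(\Sigma_t)\le Lt$ for all $t\ge h$. Then there are ellipses $E_k$, $k\ge0$, and constants $N,c>0$ depending only on $L$, such that
\[
E_k\subset\Sigma_{N^kh},\qquad|E_k|\ge cN^kh,\qquad5E_k\subset E_{k+1}.
\]
\end{lem}

\begin{proof}
Normalize $\Sigma_t$ by John's lemma. In the new coordinates $V/t-1$ has mass at most $C|\Sigma_t|MV(\Sigma_t)/t^2\le CL|\Sigma_t|/t\le CL^2$. By (A4), $|\Sigma_t|\ge ct$, and the image of $\Sigma_{t/2}$ is at distance at least $c$ from the boundary. Hence $(1+c)\Sigma_{t/2}\subset\Sigma_t$, and $E\subset\Sigma_t\subset CE$ for some ellipse $E$. Take $t=N^kh$ with $N$ a large power of $2$.
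\end{proof}

An admissible $V$ has a gradient image of positive area, so it becomes coercive after subtracting an affine function. After a translation, Lemma \ref{ell} applies to it by \eqref{vol}. Since $5^kE_0\subset E_k\subset B_{CN^k}$, the quantity $\log|x|$ is comparable to $k$ on $E_{k+1}\setminus E_k$ for large $k$.

The next lemma combines Moser's logarithmic estimate with the classical planar argument for monotone functions, cf.\ \cite{OZ}. A Harnack inequality and a flux identity are also used together in \cite{JTX1}.

\begin{lem}\label{harnack}
Let $E$ be an ellipse and $\Gamma=\overline{3E}\setminus2E$. Let $u,v$ be convex in $5E$ with oscillation at most $L|E|$, and let $Mu=Mv\ge\lambda\,dx$ in $5E\setminus\overline E$. Then, with $w=u-v$ and $C=C(L,\lambda)$:

{\rm(a)} $|(Mu-Mv)(\overline E)|\le C\osc_\Gamma w$.

{\rm(b)} If $w\ge0$ in $5E\setminus\overline E$, then $\max_\Gamma w\le C\min_\Gamma w$.
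\end{lem}

\begin{proof}
By scaling, $E=B_1$. Mollify $u$ and $v$, and put $A_\epsilon=\frac12\cof(D^2u_\epsilon+D^2v_\epsilon)$. This matrix is divergence free, $\int_{B_4}\tr A_\epsilon\le C$, and
\[
\operatorname{div}(A_\epsilon\nabla w_\epsilon)=\det D^2u_\epsilon-\det D^2v_\epsilon\rightharpoonup Mu-Mv
\]
as measures. Test with a cutoff $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. The left side gives $\int(w_\epsilon-c)A_\epsilon:D^2\zeta$ for any constant $c$. This proves (a).

For (b), add a small constant so that $\inf w>0$ on the annulus. Take $\zeta\in C_c^\infty(B_4\setminus\overline B_1)$ equal to $1$ on $B_{7/2}\setminus B_{3/2}$. Testing with $\zeta^2/w_\epsilon$, which converges uniformly, gives
\[
\int\zeta^2A_\epsilon\nabla\log w_\epsilon\cdot\nabla\log w_\epsilon\le4\int A_\epsilon\nabla\zeta\cdot\nabla\zeta+o(1)\le C .
\]
By concavity of $\det^{1/2}$ we have $\det A_\epsilon\ge\lambda$ on the support of $\zeta$. So $A_\epsilon\ge(\lambda/\tr A_\epsilon)I$ there, and Cauchy-Schwarz gives $\int|\zeta||\nabla\log w_\epsilon|\le C$. By Fubini's theorem there are circles with radii in $[\frac32,2]$ and $[3,\frac72]$, and a radial segment joining them, on whose union $\log w_\epsilon$ has oscillation at most $C$. The same then holds for $\log w$, with limiting circles. Apply the comparison principle between the two circles.
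\end{proof}

Used on small disks, (b) gives the strong maximum principle for the difference of two solutions. Applying (b) to $w-\inf_{5E\setminus\overline E}w$, we also get
\begin{equation}\label{oscdecay}
\osc_\Gamma w\le\theta\osc_{5E\setminus\overline E}w,\qquad\theta=\theta(L,\lambda)<1 .
\end{equation}

\emph{Existence in Theorem \ref{corr}(ii).} Let $W$ be the given solution and $\mu'$ the other measure. Let $E_k$ be the ellipses of $W$. Solve $MW_k=\mu'$ in $E_k$ with $W_k=W$ on $\partial E_k$. By Corollary \ref{abp}, $|W_k-W|\le Ck$.

For $k$ large and $k/2\le j<k$, both $W_k$ and $W_{k+1}$ have oscillation at most $C|E_j|$ on $5E_j$. So \eqref{oscdecay} and the comparison principle show that $w_k=W_{k+1}-W_k$ satisfies $\osc_{E_j}w_k\le\theta\osc_{E_{j+1}}w_k$. Therefore
\[
\osc_{E_j}w_k\le Ck\,\theta^{k-\max\{j,k/2\}}\qquad(k\ge j).
\]
It follows that $W_k-W_k(0)$ converges locally uniformly to a solution $W'$ for $\mu'$, with $\osc_{E_j}(W'-W)\le Cj$. That is, $W'-W=O(\log|x|)$.

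\begin{lem}\label{tri}
Let $u,v$ be admissible, with $u\le v+C\log|x|$ near infinity. Suppose $Mu-Mv$ has compact support and total mass $a$. If $a=0$, then $u-v$ has a finite limit at infinity. Otherwise $(u-v)/(a\log|x|)$ lies between two positive constants near infinity.
\end{lem}

\begin{proof}
Use the ellipses of $v$. Since $u$ lies above an affine function, Lemma \ref{harnack} applies on $E_k$ for all large $k$, with one constant. Let $\overline m_k$ and $\underline m_k$ be the maximum and minimum of $w=u-v$ on $\partial(2E_k)$. The comparison principle applies between these curves.

First, $w$ has a limit in $[-\infty,\infty]$. Suppose $l=\liminf w$ is finite. For each $\epsilon>0$ we have $\underline m_k<l+\epsilon$ for infinitely many $k$. For these $k$, (b) applied to $w-l+\epsilon$ gives $\overline m_k\le l+C\epsilon$. Hence $w\to l$. The case of finite $\limsup w$ is the same.

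It remains to exclude that $w$ is unbounded on both sides. In that case, for large $k$, $\overline m_k$ and $\underline m_k$ are the extrema of $w$ over $\overline{2E_k}$. Then (b) applied to $\overline m_{k+1}-w$ gives
\[
\overline m_{k+1}-\underline m_k\le C(\overline m_{k+1}-\overline m_k)\le Ck .
\]
But by \eqref{oscdecay}, $\overline m_k-\underline m_k$ grows exponentially. This is a contradiction.

If the limit is finite, then $a=0$ by (a). Suppose $w\to+\infty$. Take $t$ and then $R$ so large that $F=\{x\in B_R:\ w<t+|x|^2/R^2\}$ is nonempty, contains the support of $Mu-Mv$, and is relatively compact in $B_R$. By (A2), $Mu(F)\ge M(v+|x|^2/R^2)(F)>Mv(F)$. So $a>0$. Also $w\ge\underline m_k$ outside $2E_k$. Applying (a) and (b) to $w-\underline m_k$ on $E_{k+1}$ gives $a\le C(\underline m_{k+1}-\underline m_k)$. Hence $w\ge ca\log|x|$ near infinity. The case $w\to-\infty$ is symmetric.

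Finally, the existence argument above gives $v'=v+O(\log|x|)$ with $Mv'=Mu$. By the case $a=0$, $u-v'$ is bounded. So $w=O(\log|x|)$.
\end{proof}

The uniqueness in Theorem \ref{corr}(ii) follows from the case $a=0$ and the comparison principle. Theorem \ref{corr} is proved. \qed

\section{Proof of Theorem \ref{main}}

Part (iii) follows from Lemma \ref{extension} and Theorem \ref{corr}. For (i) and (ii) we may assume $0\in D$ and $U\ge U(0)=0$. Put $S_h=\{U<h\}$, so that $|S_h|\le Ch^{n/2}$ by \eqref{vol}. Using (A5) twice, we find $c_0\in(0,1)$ such that
\begin{equation}\label{engulf}
\mbox{a section of $U$ of height at most $c_0h$ that meets $S_{c_0h}$ lies in $S_h$.}
\end{equation}
So for $x\ne0$ the section at $x$ of height $c_0U(x)$ misses $0$. This says that $x\cdot\nabla U\ge(1+c_0)U$. Hence $U$ is superlinear and
\begin{equation}\label{super}
\diam S_h=o(h)\quad\mbox{as }h\to\infty .
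\end{equation}

A \emph{subsolution} is a locally convex function with $Mu\ge f\,dx$. We first prove three lemmas for all $n\ge2$. The first uses enclosing balls as in \cite{WB}, and the second uses Perron's method as in \cite{CL,BLZ}.

\begin{lem}\label{barrier}
There is a subsolution $V^0$ on $\R^n$ with $V^0=\phi$ on $\partial D$ and $V^0\le U+C(1+|x|)$.
\end{lem}

\begin{proof}
Let $B_r(z_\xi)$, $\xi\in\partial D$, be the balls in (B), and put $P=\sup_\xi(|x-z_\xi|^2-r^2)$. Then $P=0$ on $\partial D$ and $P-|x|^2$ is convex. So $W=\Phi+C_1P$ is a subsolution for large $C_1$. Fix a ball $B_\rho\supset\overline D$ and let $W'=U+C_3\dist(\cdot,D)-C_2$, which is also a subsolution. Choose $C_2$ so that $W'<\phi$ on $\partial D$, and then $C_3$ so that $W'>W$ on $\partial B_\rho$. Take $V^0=\max\{W,W'\}$ in $B_\rho$ and $V^0=W'$ outside.
\end{proof}

\begin{lem}\label{perron}
Let $\underline u\in C^0(\R^n\setminus D)$ be a subsolution that equals $\phi$ on $\partial D$ and is a solution outside a ball. Then \eqref{ext} has a solution $u$ with $0\le u-\underline u\le C$. Moreover $u\le\bar u$ for every exterior solution $\bar u\ge\underline u$.
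\end{lem}

\begin{proof}
Let $\overline D\subset B_\rho$, with $\underline u$ a solution for $|x|>\rho$. For $R>2\rho$, let $u_R$ be the supremum of the subsolutions in $B_R\setminus\overline D$ that take the boundary values of $\underline u$. It lies between $\underline u$ and the harmonic function with those boundary values. It is a subsolution by (A1), and lifting in small balls by (A3) shows that it is a solution. By comparison, $u_R$ increases with $R$ and $u_R\le\bar u$.

Put $m_R=\max_{\partial B_\rho}(u_R-\underline u)$. By comparison, $u_R-\underline u\le m_R$ in $B_R\setminus B_\rho$. Since $u_R$ is subharmonic,
\[
u_R\le h_1+m_Rh_2\quad\mbox{in }B_{2\rho}\setminus\overline D .
\]
Here $h_1,h_2$ are harmonic, $h_1$ has the boundary values of $\underline u$, and $h_2$ is $0$ on $\partial D$ and $1$ on $\partial B_{2\rho}$. As $\max_{\partial B_\rho}h_2<1$, it follows that $m_R\le C$. So $u=\lim u_R$ has the stated properties.
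\end{proof}

\begin{lem}\label{limit}
A decreasing sequence $u_j$ of solutions of \eqref{ext} converges to a solution of \eqref{ext}.
\end{lem}

\begin{proof}
Through each $x\notin\overline D$ there is a line that misses $D$ and touches $\partial D$ at some point $\xi$. Each $u_j$ is convex on this line, being convex on nearby parallel lines. Hence
\[
2\phi(\xi)-u_1(2\xi-x)\le u_j(x)\le u_1(x).
\]
Since $D$ is strictly convex, $\xi\to\xi_0$ as $x\to\xi_0\in\partial D$. So the limit is finite and takes the boundary values continuously. It is a solution by (A1).
\end{proof}

\noindent{\bf Case one: $n\ge3$.}
Let $I$ be the set of $c$ for which there is a solution $u_c$ with $u_c-U\to c$. By comparison, $u_c$ is unique and
\begin{equation}\label{order}
0\le u_{c'}-u_c\le c'-c\qquad\mbox{for }c<c'\mbox{ in }I .
\end{equation}

\emph{The set $I$ is nonempty.} By Theorem \ref{corr} there is a convex $V_h$ on $\R^n$ with $V_h-U\to0$, whose Monge-Amp\`ere density is $2^nf$ in $S_h$ and $f$ elsewhere. By comparison $V_h\le U$, and then
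\begin{equation}\label{deep}
V_h\le2U-h\quad\mbox{in }S_h .
\end{equation}
Apply Lemma \ref{decay} to $v=U$, $u=V_h$ and $Z=\overline S_h$, so that $a\le Ch^{n/2}$ and $m=Ch$. Let $K>1/c_0$. By \eqref{engulf}, for $x_1\in\partial S_{Kh}$ we may take $H=c_0Kh$. So for a large $K$ independent of $h$,
\[
U-V_h\le ChK^{-1+2/n}\le h/2\quad\mbox{on }\partial S_{Kh}.
\]
Fix $C_1>\max_{\partial D}(2U-\phi)$ and put $c=h-C_1$. For large $h$, \eqref{deep} gives $V_h+c<\phi$ on $\partial D$. By \eqref{super}, $V_h+c>V^0$ on $\partial S_{Kh}$. Define $\underline u=\max\{V_h+c,V^0\}$ in $S_{Kh}$ and $\underline u=V_h+c$ outside. For large $h$ we have $U+c\ge\phi$ on $\partial D$, so $U+c\ge\underline u$. Lemma \ref{perron} with $\bar u=U+c$ shows that $c\in I$.

\emph{If $c\in I$ and $c'>c$, then $c'\in I$.} By \eqref{deep} we can choose $h$ with $V_h+c'<\phi$ on $\partial D$. Then $V_h+c\le u_c$ by comparison. Apply Lemma \ref{perron} with $\underline u=\max\{u_c,V_h+c'\}$ and $\bar u=u_c+c'-c$.

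\emph{The set $I$ has a least element.} Let $c_j\downarrow c_*=\inf I\ge-\infty$ with $c_j\in I$. By Lemma \ref{limit}, $u=\lim u_{c_j}$ solves \eqref{ext}. By Theorem \ref{corr}, $u-U'\to0$ for an entire solution $U'$. Comparison gives $U'\le U+c_j$ for all $j$, so $c_*$ is finite. By \eqref{order} the convergence is uniform, so $c_*\in I$.

\emph{Proof of \eqref{rate}.} Let $V$ be convex on $\R^n$ and equal to $u_c-c$ near infinity. Put $\omega(h)=\sup_{\{U\ge h\}}|V-U|$, which is bounded. Let $h$ be large and $U(x_1)\ge h$. Let $v$ be $U$ or $V$, and let $\ell$ support $v$ at $x_1$. Since $V-U$ is bounded, $\{v<\ell+c_0h/2\}$ lies in a section of $U$ of height at most $c_0h$ that contains $x_1$. By \eqref{engulf} it misses $S_{c_0h}$. So \eqref{local} gives
\[
\omega(h)\le C(\omega(c_0h)/h)^{1-2/n}.
\]
Thus $X(h)=h^{n/2-1}\omega(h)$ satisfies $X(h)\le CX(c_0h)^{1-2/n}$ for large $h$, and is therefore bounded. This proves (i). \qed

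\medskip\noindent{\bf Case two: $n=2$.}
By Lemma \ref{extension}, Lemma \ref{tri} applies to exterior solutions, with $a$ equal to $2\pi$ times the difference of the fluxes. This gives the last two sentences of (ii).

For every $d\in\R$ there is a convex $G_d=U+O(\log|x|)$ on $\R^2$ that is a solution outside a ball and has flux $d$. Indeed, apply Theorem \ref{corr}(ii) after multiplying $f$ by a suitable positive constant on a large ball. Let $I$ be the set of $d$ for which \eqref{ext} has a solution $u_d=U+O(\log|x|)$ of flux $d$.

\emph{Uniqueness.} If $u_1,u_2$ are two such solutions, then $w=u_1-u_2$ is bounded. For large $\rho$ and $0<\theta<1$, the function $u_2+\theta(G_{d-1}-u_2)$ is a subsolution for $|x|>\rho$, and $G_{d-1}-u_2\to-\infty$. Compare it with $u_1$ and let $\theta\to0$. This gives $w\ge\min_{\partial B_\rho}w$ outside $B_\rho$. So $w$ attains its infimum, and $w\ge0$ by the strong maximum principle. By symmetry $w=0$.

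\emph{The set $I$ is nonempty.} Let $V=U+O(\log|x|)$ solve $MV=f\,dx+h\delta_0$ with $V(0)=0$. Then $V-U\to+\infty$, and comparison in punctured disks gives $V\ge U$. So the sublevel sets of $V$ lie in those of $U$, and Lemma \ref{ell} applies with $L$ independent of $h$. We obtain an ellipse $E\subset\{V<h\}\subset S_h$ with $|E|\ge ch$ and $0\le U\le V\le Nh$ on $5E$. By both parts of Lemma \ref{harnack},
\[
V-U\ge2c_1h\quad\mbox{on }\partial(2E),
\]
with $c_1>0$ independent of $h$.

By \eqref{super}, $\diam E=o(h)$, so the minor axis of $E$ tends to infinity with $h$. By convexity, $V=o(h)$ on $\overline D$. Hence for large $h$ we have $V-c_1h<\phi$ on $\partial D$ and $V-c_1h>V^0$ on $\partial(2E)$. Apply Lemma \ref{perron} to the function equal to $\max\{V-c_1h,V^0\}$ in $2E$ and to $V-c_1h$ outside. It shows that $h/2\pi\in I$.

\emph{If $d\in I$ and $d'>d$, then $d'\in I$.} We have $G_{d'}-u_d\to+\infty$. For large $C$, $\max\{u_d,G_{d'}-C\}$ equals $u_d$ near $\partial D$ and wherever $G_{d'}$ is not a solution. Lemma \ref{perron} applied to it gives $u_{d'}$. Since $u_{d'}-u_d\to+\infty$, comparison gives $u_{d'}\ge u_d$.

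\emph{The set $I$ has a least element.} Let $d_j\downarrow d_*=\inf I\ge-\infty$ with $d_j\in I$. By Lemma \ref{limit}, $u=\lim u_{d_j}$ solves \eqref{ext}. Since $u\le u_{d_j}$, Lemma \ref{tri} gives $u-u_{d_j}=O(\log|x|)$ and $d(u)\le d_j$. So $d(u)\in I$ and $d(u)=d_*$. Theorem \ref{main} is proved. \qed

\section{Proof of Corollary \ref{explicit}}

Part (i) is Theorem \ref{corr}(i) with $\mu=dx$, together with (A6).

In the same way, for $n=2$ the entire solutions modulo constants correspond to pairs $(A,b)$ through $U=\frac12x'Ax+b\cdot x+O(\log|x|)$. Now let $u$ be an exterior solution. Multiply $f$ by a positive constant on a large ball so as to add the mass $2\pi d(u)$. By Theorem \ref{corr}(ii) and Lemma \ref{tri}, $u$ differs by $o(1)$ from an entire solution of the modified equation. So it remains to prove the expansion for an entire solution $U=\frac12|x|^2+w$ with $w=O(\log|x|)$.

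Consider the measures $\sigma=\Delta U-2\sqrt f\,dx$ and $\tau=\Delta w=\sigma+2(\sqrt f-1)dx$. Let $\lambda_1,\lambda_2$ be the eigenvalues of the absolutely continuous part of $D^2U$. Then $\lambda_1\lambda_2=f$, so $\sigma\ge0$ and its absolutely continuous part has density $s=(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2$. Moreover
\[
|\lambda_i-\sqrt f|\le|\lambda_1-\lambda_2|\le s+C\sqrt s .
\]

Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. From $\int\zeta_R\,d\tau=\int w\Delta\zeta_R$ we get $\sigma(B_R)=O(\log R)$. Hence $|D^2w|(B_R)=O(R\log R)$. By mollification and integration by parts,
\[
\int\zeta_R(f-1)-\int\zeta_R\,d\tau=\frac12\int w\cof(D^2\zeta_R):dD^2w=O(R^{-1/2}).
\]
Equivalently, $\int\zeta_R\,d\sigma=\int\zeta_R(\sqrt f-1)^2+O(R^{-1/2})$. It follows that $\tau$ is finite, that $\tau(\R^2)=2\pi d_0$, and that
\[
\sigma(\R^2\setminus B_{2R})\le\int_{|x|>R}|f-1|+CR^{-1/2}.
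\]
Consequently $\int\log(2+|y|)\,d|\tau|(y)<\infty$.

We claim that $\int\log(|x-y|/|x|)\,d\tau(y)\to0$ as $|x|\to\infty$. Where $|x-y|\ge|x|^{-2}$ the integrand is bounded by $C\log(2+|y|)$, and dominated convergence applies. Since $|\nabla U|\le C|x|$ on $B_2(x)$, we have $|\tau|(B_r(x))\le Cr|x|$ for $r\le1$. So the remaining part is $O(|x|^{-1}\log|x|)$.

Thus the logarithmic potential of $\tau$ is $d_0\log|x|+o(1)$. It differs from $w$ by a harmonic function of logarithmic growth, that is, by a constant. \qed

\section{Proof of Theorem \ref{conj} and examples}

Let $u$ solve \eqref{ext} with $f\equiv1$ and $\phi\equiv0$ in the plane. Convexity along normal rays gives $u\le C\dist(\cdot,D)$ near $D$. On a tangent line $\xi+se$, the function $u$ is convex, vanishes at $s=0$, and is at most $Cs^2$ for small $s$. So $u\ge0$ on every tangent line, and hence everywhere. The extension $V$ of $u$ by zero is convex, being the limit of the convex functions $(V-\epsilon)^+$. Therefore
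\[
2\pi d(u)=MV(\overline D)-|D|\ge-|D| .
\]

Suppose $d_*=-|D|/2\pi$ and take $u=u_{d_*}$. Then $|\partial V(\overline D)|=0$. By (A6), $\nabla V$ maps $\R^2\setminus\overline D$ injectively onto $\R^2\setminus\partial V(\overline D)$, and it preserves area. So the Legendre transform $V^*$ solves $\det(D^2V^*)=1$ in $\R^2\setminus\{0\}$, with $\partial V^*(0)=\{V=0\}=\overline D$. By (A6) again, after a unimodular affine change of $x$ we have $D=B_\rho$ and
\[
u=\int_\rho^{|x|}\sqrt{r^2-\rho^2}\,dr=\tfrac12|x|^2-\tfrac12\rho^2\log|x|+O(1).
\]
Hence $D$ is a sublevel set of $U$. Conversely, if $D$ is a sublevel set of $U$, this formula gives a solution with flux $-|D|/2\pi$. \qed

\medskip
In the following examples $n\ge3$.

\medskip\noindent\emph{The upper bound in {\rm(H)} cannot be dropped.} Write $x=(x_1,\tilde x)$ and
\[
\rho_j=(1+4^{-j}x_1^2+j^{-2}|\tilde x|^2)^{1/2}.
\]
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,\frac32]$ and $\chi'=1$ on $[2,\infty)$. The locally finite sum
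\[
U=\rho_1+\sum_{j\ge1}2^jj^{-2}\chi(\rho_j)
\]
is smooth and convex, and $|\partial_1U|\le\frac12+\frac{\pi^2}6<3$. We have $\det D^2\rho_j=4^{-j}j^{2-2n}\rho_j^{-n-2}$. So on $\{2\le\rho_j\le4\}$,
\[
f:=\det D^2U\ge4^{-n-2}\,2^{(n-2)j}j^{2-4n}\ge c(n)>0 .
\]
These sets cover $\{\rho_1\ge2\}$, because $\rho_j^2-1\le4(\rho_{j+1}^2-1)$ and $\rho_j\to1$. Thus $\inf f>0$.

Take $D=B_1$ and $\phi=3x_1$. As in the proof above, any solution of \eqref{ext} satisfies $u(e_2+se_1)\le3s+Cs^2$ for small $s$, with equality at $s=0$. By convexity $u(e_2+se_1)\ge3s$ for all $s$. So no solution has $u-U$ bounded.

\medskip\noindent\emph{The lower bound in {\rm(H)} cannot be dropped.} Let $f=(1+|x|)^{1-n}$ and let $U$ be the radial entire solution. Then $(U')^n$ is comparable to $r$ at infinity. The radial exterior solution with $(u')^n=(U')^n+1$ has $u-U\to+\infty$. If $u$ were asymptotic to an entire solution $U_1$, comparison would give $U_1\ge U+C$ for every $C$, which is impossible.

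\medskip\noindent\emph{The Lorentz condition is sharp.} Let $f=1+g(|x|)$, with $g\ge0$ bounded and nonincreasing. For the radial entire solution, $U'-r$ is comparable to $r^{1-n}\int_0^rt^{n-1}g\,dt$. So $U$ is asymptotic to a quadratic polynomial exactly when $\int_0^\infty tg(t)\,dt<\infty$, that is, when $f-1\in L^{n/2,1}$.

\section{Appendix: Standard facts on convex functions}

General references are \cite{Fig,Gut}. The measure $Mu$ is defined locally, so (A1) and (A2) apply to locally convex functions on any open set.

\smallskip\noindent{\bf(A1)} The measure $Mu$ is weakly continuous under locally uniform convergence. Its absolutely continuous part has density $\det D^2u$, where $D^2u$ is the almost everywhere defined Hessian. So $Mu\ge f\,dx$ if and only if $\det D^2u\ge f$ a.e. By monotonicity and concavity of $\det^{1/n}$, subsolutions are preserved under maxima, convex combinations and the addition of convex functions.

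\smallskip\noindent{\bf(A2)} If $u=v$ outside a compact subset of $\Omega$, then $Mu-Mv$ has total mass zero. This follows by mollification from the divergence structure of the determinant. Applying it to $u$ and $\max\{u,v-t\}$ and letting $t\downarrow0$, we get $Mv(F)\le Mu(F)$ whenever $F=\{u<v\}$ is relatively compact in $\Omega$. The comparison principle follows on every bounded open set: if $Mu\le Mv$, and $u\ge v$ on the boundary, then $u\ge v$.

\smallskip\noindent{\bf(A3)} On an ellipsoid, the Dirichlet problem $Mu=\mu$ has a unique convex solution for each finite measure $\mu\ge0$ and all continuous boundary data.

\smallskip\noindent{\bf(A4)} (Alexandrov) If $u$ is convex and vanishes on the boundary of a bounded convex domain $\Omega$, then
\[
|u(x)|^n\le C(n)(\diam\Omega)^{n-1}\dist(x,\partial\Omega)\,Mu(\Omega).
\]

\smallskip\noindent{\bf(A5)} (Caffarelli; Guti\'errez-Huang \cite{GH}) Under (H), an entire solution $U$ is $C^1$ and strictly convex. Its sections $S(x,h)=\{y:U(y)<U(x)+\nabla U(x)\cdot(y-x)+h\}$ have the engulfing property: there is $\theta>1$ such that $z\in S(x,h)$ implies $S(x,h)\subset S(z,\theta h)$.

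\smallskip\noindent{\bf(A6)} Convex solutions of $MU=dx$ on $\R^n$ are quadratic polynomials (J\"orgens, Calabi, Pogorelov, and Caffarelli for weak solutions; see \cite{CL}). In planar domains, locally convex solutions of $Mu=dx$ are smooth and locally strictly convex. By J\"orgens \cite{J}, a convex function on $\R^2$ that solves this equation in $\R^2\setminus\{0\}$ equals $\int_0^{|y|}\sqrt{r^2+\rho^2}\,dr$ for some $\rho\ge0$, up to a unimodular linear map and the addition of an affine function.

\end{document}
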